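\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{propositioni}[theoremi]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{prob}{Realization problem}
\newtheorem*{conv}{Conventions}
\newtheorem*{org}{Organization}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
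\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\qedb}{\hfill$\blacksquare$}
\newcommand{\step}[2]{\smallskip\noindent\underline{\textbf{(Step #1)} #2}}

\DeclareMathOperator{\Ex}{\mathsf{Ex}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Serre}{\mathsf{Serre}}
\DeclareMathOperator{\Id}{\mathsf{Id}}
\DeclareMathOperator{\Mor}{\mathsf{Mor}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\ddef}{\mathsf{def}}
\DeclareMathOperator{\Zg}{\mathsf{Zg}}
\DeclareMathOperator{\Coker}{Coker}

\numberwithin{equation}{section}

\begin{document}
\title{Realizing distributive lattices via exact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice of exact structures on a skeletally small additive category is distributive and algebraic. We settle the question of whether every distributive algebraic lattice arises in this way. The answer is affirmative for lattices with at most $\aleph_1$ compact elements, and negative in general: we construct an explicit counterexample with $\aleph_2$ compact elements. The same threshold holds for substructures of extriangulated categories, for Serre subcategories of abelian categories, and for open subsets of Ziegler spectra. We also show that a lattice of exact structures need not be the ideal lattice of any ring.
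\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An additive category $\cC$ usually carries many \emph{exact structures} in the sense of Quillen. Under inclusion they form a poset $\Ex\cC$, which was investigated in \cite{BHLR,BBGH} and which controls degenerations of Hall algebras \cite{FG}. More generally, an extriangulated category $(\cC,\E,\fs)$ in the sense of Nakaoka and Palu \cite{NP} has a poset $\Sub\E$ of \emph{substructures}, that is, of closed subbifunctors of $\E$.

There are by now good descriptions of these posets for a given category. If $\cC$ is the module category of a representation-finite artin algebra, then $\Ex\cC$ is a finite Boolean lattice \cite{Eno1,BHLR}. In general, Enomoto \cite{Eno2} identified $\Sub\E$ with the lattice $\Serre\cA$ of Serre subcategories of the abelian category $\cA$ of \emph{defects}. Such a lattice is distributive. It is also \emph{algebraic}, which means that it is complete and that each element is a join of compact ones. This leaves the inverse problem open.

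\begin{prob}
Is every distributive algebraic lattice the lattice of exact structures on some additive category? Is it at least the lattice of Serre subcategories of some abelian category?
\end{prob}

The second question also arises in the model theory of modules, because the open subsets of the Ziegler spectrum of a ring form a lattice of Serre subcategories \cite{Her,Kra}. There it asks for an analogue of Hochster's theorem \cite{Hoc}, by which the evident properties of prime spectra of commutative rings are the only ones.

We answer both questions, and we determine the cardinal at which the answer changes. The positive direction comes from the following computation of defects.

\begin{propositioni}[= Proposition \ref{prop:regular}]\label{prop:A}
For every von Neumann regular ring $R$, there is an abelian category $\cC$ such that $\Ex\cC$ is isomorphic to the lattice of two-sided ideals of $R$.
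\end{propositioni}

Together with a theorem of Wehrung \cite{Weh2} on ideal lattices, this gives part (1) of our main result. Most of the work goes into part (2).

\begin{theoremi}\label{thm:main}
Consider the following conditions on a complete lattice $D$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $D\cong\Ex\cC$ for some abelian category $\cC$.
\item $D\cong\Ex\cC$ for some additive category $\cC$.
\item $D\cong\Sub\E$ for some extriangulated category $(\cC,\E,\fs)$.
\item $D\cong\Serre\cA$ for some abelian category $\cA$.
\item $D$ is distributive and algebraic.
\end{enumerate}
Each condition implies the next one, and the following hold.
\begin{enumerate}
\item If $D$ has at most $\aleph_1$ compact elements, then the five conditions are equivalent.
\item There is a distributive algebraic lattice with exactly $\aleph_2$ compact elements which satisfies none of {\upshape(a)--(d)}. Its largest element is compact, and its compact elements form a directed union of finite Boolean join-subsemilattices.
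\end{enumerate}
\end{theoremi}

Thus every finite distributive lattice is a lattice of exact structures, while the counterexample is assembled from the Boolean lattices of the representation-finite case. We do not describe the realizable lattices with more than $\aleph_1$ compact elements. However, Theorem \ref{thm:main} shows that no first-order conditions on compact elements can describe them (Remark \ref{rem:axiom}).

The proof of (2) adapts the strategy of Wehrung's solution of Dilworth's congruence lattice problem \cite{Weh3}, whose cardinal bound was lowered to $\aleph_2$ by R\r{u}\v{z}i\v{c}ka \cite{Ruz}. We use a different semilattice and give a self-contained argument; see Remark \ref{rem:clp} for a comparison.

For Ziegler spectra we obtain the following. Here $\cO(X)$ denotes the lattice of open subsets of a space $X$, and $\Zg R$ the Ziegler spectrum of a unital ring $R$.

\begin{corollaryi}\label{cor:C}
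\leavevmode
\begin{enumerate}
\item Let $X$ be a quasi-compact space with a basis of at most $\aleph_1$ quasi-compact open subsets. Then $\cO(X)\cong\cO(\Zg R)$ for some unital ring $R$.
\item There is a quasi-compact space $X$ with a basis of $\aleph_2$ quasi-compact open subsets such that $\cO(X)\not\cong\cO(\Zg R)$ for every unital ring $R$.
\end{enumerate}
\end{corollaryi}

It is known that some distributive algebraic lattices with $\aleph_2$ compact elements are not ideal lattices of regular rings \cite{Weh1}, and even that some are not submodule lattices of modules \cite{RTW}. One might hope to deduce Theorem \ref{thm:main}(2) from this and a converse of Proposition \ref{prop:A}. That converse is false, already for representations of a quiver.

\begin{propositioni}[= Proposition \ref{prop:star}]\label{prop:D}
Let $Q$ be the quiver with one source, $\aleph_2$ sinks, and one arrow from the source to each sink. Let $\cC$ be the category of finite-dimensional representations of $Q$ over a field. Then $\Ex\cC$ is not isomorphic to the submodule lattice of any module, nor to the ideal lattice of any ring.
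\end{propositioni}

\begin{org}
Section \ref{sec2} collects the facts on Serre subcategories and defects that we need, and contains the proof of Proposition \ref{prop:A}. Section \ref{sec3} is devoted to Theorem \ref{thm:main}. Corollary \ref{cor:C} and Proposition \ref{prop:D} are proved in Section \ref{sec4}.
\end{org}

\begin{conv}
We work in ZFC. Additive, abelian and extriangulated categories are \emph{skeletally small}, except for categories of all modules. Subcategories are full and replete. A \emph{semilattice} is a join-semilattice with a least element $0$. Regular rings need not be unital.
\end{conv}

\section{Preliminaries}\label{sec2}

We begin with the lattice of Serre subcategories, and then compute the defects of the morphism category attached to a regular ring.

\subsection{Basic properties of lattices of Serre subcategories}

An element $c$ of a complete lattice is \emph{compact} if $c\le\bigvee_{i\in I}d_i$ implies $c\le\bigvee_{i\in J}d_i$ for some finite $J\subset I$. The compact elements form a semilattice. Conversely, the ideals of a semilattice $S$ form an algebraic lattice $\Id S$. Its compact elements are the principal ideals, which we identify with the elements of $S$. The lattice $\Id S$ is distributive if and only if $S$ is \emph{distributive}, in the sense that $x\le y\vee z$ implies $x=y'\vee z'$ for some $y'\le y$ and $z'\le z$. See \cite{Gra} for these facts.

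A \emph{Serre subcategory} of an abelian category $\cA$ is a nonempty subcategory which contains the middle term of a short exact sequence exactly when it contains both end terms. We write $\gen{X}$ for the smallest Serre subcategory containing an object $X$. The next lemma is standard.

\begin{lemma}\label{lem:serre}
Let $\cA$ be an abelian category.
\begin{enumerate}
\item An object lies in a join $\bigvee_i\cS_i$ of Serre subcategories if and only if it has a finite filtration each of whose factors lies in some $\cS_i$.
\item The lattice $\Serre\cA$ is distributive and algebraic. Its compact elements are the $\gen{X}$ for $X\in\cA$.
\item For an exact sequence $0\to X'\to X\to X''\to0$, we have $\gen{X}=\gen{X'}\vee\gen{X''}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The objects with a filtration as in (1) are closed under extensions. A filtration of $X$ induces filtrations on its subobjects and quotients, whose factors are subobjects and quotients of the given factors. Hence these objects form a Serre subcategory, which proves (1).

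By (1), each $\gen{X}$ is compact. Every Serre subcategory $\cS$ is the directed union of the $\gen{X}$ with $X\in\cS$. So $\Serre\cA$ is algebraic and has no other compact elements. If $X\in\cS\cap(\cT_1\vee\cT_2)$, then each factor of a filtration as in (1) lies in $\cS\cap\cT_1$ or in $\cS\cap\cT_2$. This gives distributivity. Finally, (3) is immediate from the definition.
\end{proof}

The cardinal $\aleph_2$ enters through the following case of Kuratowski's free set theorem. We include its short proof.

\begin{lemma}[\cite{Kur}]\label{lem:kur}
Let $\Gamma$ be a set of cardinality $\aleph_2$, and let $\Phi$ assign a finite subset of $\Gamma$ to each two-element subset of $\Gamma$. Then there are distinct $\alpha,\beta,\gamma\in\Gamma$ with
\[
\alpha\notin\Phi\{\beta,\gamma\},\qquad \beta\notin\Phi\{\alpha,\gamma\},\qquad \gamma\notin\Phi\{\alpha,\beta\}.
\]
\end{lemma}
\begin{proof}
Take disjoint subsets $\Gamma_0$ and $\Gamma_1$ of cardinalities $\aleph_0$ and $\aleph_1$. Choose $\gamma$ outside $\Gamma_0\cup\Gamma_1$ and outside $\Phi\{\alpha',\beta'\}$ for all $\alpha'\in\Gamma_0$ and $\beta'\in\Gamma_1$. Next choose $\beta\in\Gamma_1$ outside $\Phi\{\alpha',\gamma\}$ for all $\alpha'\in\Gamma_0$. Lastly choose $\alpha\in\Gamma_0$ outside $\Phi\{\beta,\gamma\}$.
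\end{proof}

\subsection{Defects and regular rings}

For an additive category $\cC$, let $\Mod\cC$ be the category of contravariant additive functors from $\cC$ to abelian groups. Such a functor is \emph{coherent} if it is finitely generated and all its finitely generated subfunctors are finitely presented. The coherent functors form an exact abelian subcategory $\coh\cC$ of $\Mod\cC$.

Suppose that $\cC$ has an extriangulated structure $(\E,\fs)$, for instance one given by an exact structure. The \emph{defect} of a conflation $A\to B\to C$ is the cokernel of $\cC(-,B)\to\cC(-,C)$. Let $\ddef\E\subset\Mod\cC$ be the subcategory of defects of conflations. All that we need about extriangulated categories is contained in the following theorem.

\begin{theorem}[{\cite[Proposition A, Theorem B and Lemma 4.2]{Eno2}}]\label{thm:eno}
Let $(\cC,\E,\fs)$ be an extriangulated category.
\begin{enumerate}
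\item The category $\ddef\E$ is a Serre subcategory of $\coh\cC$, and $\Sub\E\cong\Serre(\ddef\E)$.
\item If $(\E,\fs)$ is given by an exact structure $\cE$, then $\Sub\E$ is isomorphic to the poset of exact structures contained in $\cE$.
\end{enumerate}
\end{theorem}

If $\cC$ is abelian, then the class of all short exact sequences is its largest exact structure. Writing $\ddef\cC$ for the corresponding category of defects, we obtain
\begin{equation}\label{eq:abelian}
\Ex\cC\cong\Serre(\ddef\cC).
\end{equation}

Now let $R$ be a \emph{(von Neumann) regular} ring, so that $r\in rRr$ for all $r\in R$. We denote by $\Id R$ its lattice of two-sided ideals. Let $\cP_R$ be the category whose objects are the idempotent square matrices over $R$, and whose morphisms $e\to f$ are the matrices $a$ with $a=fae$. It is additive and idempotent complete. For unital $R$, it is equivalent to the category of finitely generated projective $R$-modules.

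Every matrix $a$ over $R$ satisfies $a=aba$ for some matrix $b$. This is \cite[Theorem 1.7]{Goo} for unital rings, and the general case follows because each finite subset of $R$ lies in a corner $eRe$ with $e$ idempotent. Consequently, every morphism in $\cP_R$ is isomorphic to the direct sum of an identity and a zero morphism. Thus $\cP_R$ is an abelian category in which all short exact sequences split.

The following fact is well known; compare \cite[Proposition 7.3]{GW}.

\begin{lemma}\label{lem:ideal}
For a regular ring $R$, we have $\Serre\cP_R\cong\Id R$.
\end{lemma}
\begin{proof}
The Serre subcategories of $\cP_R$ are the subcategories closed under finite direct sums and summands. For an ideal $I$, the idempotent matrices with entries in $I$ form such a subcategory $\cS(I)$. For a Serre subcategory $\cS$, the products $aeb$, where $e\in\cS$, $a$ is a row and $b$ is a column, form an ideal $I(\cS)$. Both maps preserve inclusions.

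Clearly $I(\cS(I))\subset I$. If $r=rsr\in I$, then $e=sr$ lies in $\cS(I)$ and $r=ree$. Hence $I(\cS(I))=I$. The equality $e=eee$ gives $\cS\subset\cS(I(\cS))$. If an idempotent matrix $f$ has entries in $I(\cS)$, then its identity morphism factors through a finite direct sum of objects of $\cS$. Hence $f\in\cS$.
\end{proof}

Let $\Mor\cP_R$ be the abelian category whose objects are the morphisms $M=(M_1\to M_0)$ of $\cP_R$, and whose morphisms are the commutative squares.

\begin{proposition}\label{prop:regular}
Let $R$ be a regular ring and $\cC=\Mor\cP_R$. Then $\ddef\cC$ is equivalent to $\cP_R$, and $\Ex\cC\cong\Id R$.
\end{proposition}
\begin{proof}
Put $\cP=\cP_R$. The functor $\iota\colon\cP\to\cC$ with $\iota X=(X\to0)$ has a right adjoint $K$, which takes a morphism to its kernel. Each $M\in\cC$ is the direct sum of $\iota KM$ and of objects of the forms $(Y\xrightarrow{1}Y)$ and $(0\to Y')$. The latter two are projective, and defects vanish on projective objects. Therefore, for each defect $F$, the counit induces an isomorphism
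\begin{equation}\label{eq:counit}
F(M)\xrightarrow{\ \sim\ }F(\iota KM),
\end{equation}
which is natural in $M$ and in $F$.

Let $F$ be the defect of $0\to A\to B\to C\to0$, and put $Z=\Coker(KB\to KC)$. Since $\cP(X,-)$ is exact for every $X\in\cP$, we have
\[
F(\iota X)\cong\Coker\bigl(\cP(X,KB)\to\cP(X,KC)\bigr)\cong\cP(X,Z).
\]
So $F\cong\cP(K-,Z)$ by \eqref{eq:counit}. Every $Z\in\cP$ occurs in this way, as the exact sequence
\[
0\longrightarrow(0\to Z)\longrightarrow(Z\xrightarrow{1}Z)\longrightarrow(Z\to0)\longrightarrow0
\]
shows. Thus $Z\mapsto\cP(K-,Z)$ is an essentially surjective functor $\cP\to\ddef\cC$. By \eqref{eq:counit}, a morphism between defects is determined by its restriction along $\iota$. Hence this functor is fully faithful by the Yoneda lemma. The last assertion follows from \eqref{eq:abelian} and Lemma \ref{lem:ideal}.
\end{proof}

We will apply this proposition to the rings provided by the following theorem.

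\begin{theorem}[\cite{Weh2}]\label{thm:weh}
Let $D$ be a distributive algebraic lattice with at most $\aleph_1$ compact elements. Then $D\cong\Id R$ for a regular ring $R$. If the largest element of $D$ is compact, then $R$ can be chosen unital.
\end{theorem}

\section{Proof of the main theorem}\label{sec3}

We first deal with the implications in Theorem \ref{thm:main}. The implication (a)$\Rightarrow$(b) is trivial. If (b) holds, then $\cC$ has a largest exact structure because $D$ is complete, so Theorem \ref{thm:eno}(2) gives (c). Next, (c)$\Rightarrow$(d) is Theorem \ref{thm:eno}(1), and (d)$\Rightarrow$(e) is Lemma \ref{lem:serre}(2). If $D$ has at most $\aleph_1$ compact elements, then (e)$\Rightarrow$(a) follows from Theorem \ref{thm:weh} and Proposition \ref{prop:regular}. This proves part (1).

It remains to prove part (2). \emph{In the rest of this section, $\Omega$ is a set of cardinality $\aleph_2$, and the letters $E,F,G,H,W,Y,Y'$ denote finite subsets of $\Omega$.}

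\medskip
\noindent\textbf{The finite sets $P(F)$.}

For each $F$ we define a finite set $P(F)$. One may think of its elements as generalized functions $F\to\{0,1\}$, whose restriction to a subset of $F$ is allowed to be many-valued.

\begin{definition}\label{def:P}
By induction on $|F|$, we define a finite set $P(F)$, together with a nonempty subset $A|_G\subset P(G)$ for each nonempty $A\subset P(F)$ and each $G\subset F$. In all cases we put $A|_F=A$.
\begin{enumerate}
\item We put $P(\emptyset)=\{\bullet\}$ and $P(\{\xi\})=\{0,1\}$. In these cases $A|_\emptyset=\{\bullet\}$.
\item Let $|F|\ge2$. Then $P(F)$ is the set of all families $p=(p_G)_{G\subsetneq F}$ of nonempty subsets $p_G\subset P(G)$ such that $(p_G)|_H=p_H$ whenever $H\subset G\subsetneq F$. For $G\subsetneq F$ we put $A|_G=\bigcup_{p\in A}p_G$.
\end{enumerate}
\end{definition}

Restriction preserves unions. Together with the condition in (2), this gives $(A|_G)|_H=A|_H$ for all $H\subset G\subset F$.

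We need two ways of producing elements. The first one adjoins new coordinates with prescribed values.

\begin{lemma}\label{lem:star}
To each pair of disjoint sets $F$ and $E$, each nonempty $A\subset P(F)$ and each function $\varepsilon\colon E\to\{0,1\}$, one can assign a nonempty subset $A*\varepsilon\subset P(F\cup E)$ such that the following hold.
\begin{enumerate}
\item If $E=\emptyset$, then $A*\varepsilon=A$. Otherwise $A*\varepsilon$ has exactly one element.
\item $(A*\varepsilon)|_G=(A|_{G\cap F})*(\varepsilon|_{G\cap E})$ for each $G\subset F\cup E$.
\item $(A*\varepsilon)|_{\{\xi\}}=\{\varepsilon(\xi)\}$ for each $\xi\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define $A*\varepsilon$ and prove (2) by induction on $|F\cup E|$. If $E=\emptyset$, put $A*\varepsilon=A$. If $F=\emptyset$ and $E=\{\xi\}$, put $A*\varepsilon=\{\varepsilon(\xi)\}$. In both cases (2) is clear.

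In the remaining case we have $|F\cup E|\ge2$. For $G\subsetneq F\cup E$, the set
\[
p_G=(A|_{G\cap F})*(\varepsilon|_{G\cap E})
\]
is already defined, and the induction hypothesis gives $(p_G)|_H=p_H$ for $H\subset G$. Hence $p=(p_G)$ is an element of $P(F\cup E)$. We put $A*\varepsilon=\{p\}$, so that (1) and (2) hold by construction. Finally, (3) is the case $G=\{\xi\}$ of (2).
\end{proof}

In particular, every $P(F)$ is nonempty. The second way glues compatible subsets to a single element.

\begin{lemma}\label{lem:glue}
Let $F_1,F_2,F_3$ be proper subsets of $F$ whose union is $F$. Let $A_s\subset P(F_s)$ be nonempty subsets such that $A_s|_{F_s\cap F_t}=A_t|_{F_s\cap F_t}$ for all $s,t$. Then there is $q\in P(F)$ with $\{q\}|_{F_s}=A_s$ for $s=1,2,3$.
\end{lemma}
\begin{proof}
We define nonempty subsets $B_G\subset P(G)$ for all $G\subset F$, such that $(B_G)|_H=B_H$ for $H\subset G$. If $G\subset F_s$ for some $s$, put $B_G=A_s|_G$. By assumption this does not depend on $s$.

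The other subsets $G$ have at least two elements, and we treat them in order of increasing size. When we reach $G$, the family $(B_H)_{H\subsetneq G}$ is an element of $P(G)$, and we let $B_G$ consist of this one element. Since $F$ is contained in no $F_s$, we end with $B_F=\{q\}$ for an element $q$ as required.
\end{proof}

\medskip
\noindent\textbf{The semilattice $S$.}

Let $S(F)$ be the Boolean semilattice of all subsets of $P(F)$, with union as join. For $G\subset F$ consider the map
\begin{equation}\label{eq:transition}
S(G)\longrightarrow S(F),\qquad x\longmapsto\bigl\{p\in P(F)\bigm|\{p\}|_G\cap x\ne\emptyset\bigr\}.
\end{equation}
These maps preserve joins, least elements and largest elements. They compose correctly because restriction is transitive and preserves unions. They are also injective: by Lemma \ref{lem:star}, each $p\in P(G)$ satisfies $\{p\}=\{q\}|_G$ for some $q\in P(F)$, and then $p\in x$ if and only if $q$ lies in the image of $x$.

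We regard the maps \eqref{eq:transition} as inclusions and put
\[
S=\bigcup_F S(F).
\]
This semilattice has a largest element $1\ne0$. It is distributive, since any three of its elements lie in a common $S(F)$. For $\xi\in\Omega$ and $i\in\{0,1\}$ we put
\[
a_i^\xi=\{i\}\in S(\{\xi\}),\qquad\text{and}\qquad a_i^Y=\bigvee_{\xi\in Y}a_i^\xi .
\]
Then $a_0^\xi\vee a_1^\xi=1$. The elements $a_0^\xi$ are pairwise distinct by Lemma \ref{lem:star}(3), so $|S|=\aleph_2$. We will show that $\Id S$ is the lattice required in Theorem \ref{thm:main}(2).

We say that a nonempty subset $A\subset P(F)$ \emph{meets} $x\in S(F)$ if $A\cap x\ne\emptyset$. By \eqref{eq:transition}, if $x\in S(G)$ with $G\subset F$, then $A$ meets $x$ if and only if $A|_G$ does. We say that $x\in S$ is \emph{independent of} $Y$ if $x\in S(G)$ for some $G$ disjoint from $Y$.

The next lemma is the key property of $S$. It plays the role of the Evaporation Lemma of \cite{Weh3}.

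\begin{lemma}\label{lem:key}
Let $Y$, $Y'$ and $\{\delta\}$ be nonempty and pairwise disjoint, and let $i\in\{0,1\}$. Suppose that $x,y,z\in S$ satisfy the following conditions.
\begin{enumerate}
\item $x$ is independent of $Y'$, and we have $x\le a_0^\delta$ and $x\le a_i^Y$.
\item $y$ is independent of $Y$, and we have $y\le a_1^\delta$ and $y\le a_i^{Y'}$.
\item $z$ is independent of $\{\delta\}$, and we have $z\le x\vee y$.
\end{enumerate}
Then $z=0$.
\end{lemma}
\begin{proof}
We write disjoint unions by juxtaposition. Choose $W$ disjoint from $YY'\delta$ such that
\[
x\in S(WY\delta),\qquad y\in S(WY'\delta),\qquad z\in S(WYY').
\]
Suppose that $z\ne0$. Take an element $p$ of the subset $z\subset P(WYY')$, and put $A=\{p\}$ and $j=1-i$. Denote by $j_E$ the constant function on $E$ with value $j$, and by $0_\delta$ and $1_\delta$ the two functions on $\{\delta\}$. Consider the subsets
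\begin{alignat*}{2}
B&=A\cup\bigl(A|_W*j_{YY'}\bigr)&&\subset P(WYY'),\\
C&=\bigl(A|_{WY}*1_\delta\bigr)\cup\bigl(A|_W*(j_Y,0_\delta)\bigr)&&\subset P(WY\delta),\\
C'&=\bigl(A|_{WY'}*0_\delta\bigr)\cup\bigl(A|_W*(j_{Y'},1_\delta)\bigr)&&\subset P(WY'\delta).
\end{alignat*}
By Lemma \ref{lem:star} we have
\begin{align*}
B|_{WY}&=A|_{WY}\cup\bigl(A|_W*j_Y\bigr)=C|_{WY},\\
B|_{WY'}&=A|_{WY'}\cup\bigl(A|_W*j_{Y'}\bigr)=C'|_{WY'},\\
C|_{W\delta}&=\bigl(A|_W*0_\delta\bigr)\cup\bigl(A|_W*1_\delta\bigr)=C'|_{W\delta}.
\end{align*}
Thus Lemma \ref{lem:glue} gives $q\in P(WYY'\delta)$ such that $\{q\}$ restricts to $B$, $C$ and $C'$.

Since $p\in B$, the set $\{q\}$ meets $z$. By (3) it meets $x$ or $y$, so $C$ meets $x$ or $C'$ meets $y$. However, by Lemma \ref{lem:star}(3), the first part of $C$ does not meet $a_0^\delta$ and the second part does not meet $a_i^Y$. So $C$ does not meet $x$, by (1). Likewise, the first part of $C'$ does not meet $a_1^\delta$ and the second part does not meet $a_i^{Y'}$. So $C'$ does not meet $y$, by (2). This is a contradiction.
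\end{proof}

\medskip
\noindent\textbf{Additive functions with values in $S$.}

Let $\cA$ be an abelian category. We call a function $\sigma$ from the objects of $\cA$ to $S$ \emph{additive} if $\sigma(0)=0$ and $\sigma(X)=\sigma(X')\vee\sigma(X'')$ for every exact sequence $0\to X'\to X\to X''\to0$. Such a function does not increase on passing to a subquotient.

\begin{proposition}\label{prop:vanish}
Let $\sigma$ be an additive function on $\cA$, and let $X\in\cA$. Suppose that for every $\xi\in\Omega$, the object $X$ has a finite filtration each of whose factors $Z$ satisfies $\sigma(Z)\le a_0^\xi$ or $\sigma(Z)\le a_1^\xi$. Then $\sigma(X)=0$.
\end{proposition}
\begin{proof}
For an integer $l$, let $\bar l\in\{0,1\}$ be its residue modulo $2$. By repeating terms, we may write the filtration for $\xi$ as
\[
0=X_0^\xi\subset X_1^\xi\subset\dots\subset X_{n(\xi)}^\xi=X,\qquad \sigma\bigl(X_l^\xi/X_{l-1}^\xi\bigr)\le a_{\bar l}^\xi .
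\]
Since $\aleph_2$ is regular, there is a subset $\Omega'\subset\Omega$ of cardinality $\aleph_2$ on which $n(\xi)$ has a constant value $n$. For $Y\subset\Omega'$ put $X_m^Y=\sum_{\xi\in Y}X_m^\xi$. We prove the following claim by descending induction on $m=n,\dots,0$.

\smallskip
\noindent\textbf{(Claim)}$_m$: \emph{There are $\aleph_2$ pairwise disjoint nonempty finite sets $Y\subset\Omega'$ with $\sigma(X/X_m^Y)=0$.}
\smallskip

For $m=n$ we take the singletons. For $m=0$ the claim says that $\sigma(X)=0$, as desired. So let $m\ge1$, and let $(Y_\alpha)_{\alpha\in\Gamma}$ be a family as in (Claim)$_m$. Put
\[
i=\bar m,\qquad U_\alpha=X_{m-1}^{Y_\alpha},
\]
and choose an element $\delta_\alpha\in Y_\alpha$ for each $\alpha$. We deduce (Claim)$_{m-1}$ in three steps.

\step{1}{We have $\sigma(X/U_\alpha)\le a_i^{Y_\alpha}$.}
The object $X/U_\alpha$ has the subobject $X_m^{Y_\alpha}/U_\alpha$, and $\sigma$ vanishes on the corresponding quotient $X/X_m^{Y_\alpha}$. This subobject is a quotient of $\bigoplus_{\xi\in Y_\alpha}X_m^\xi/X_{m-1}^\xi$, which gives the inequality. \qedb

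\step{2}{An estimate for $\sigma(X/(U_\alpha+U_\beta))$.}
For $\alpha,\gamma\in\Gamma$ and $1\le l\le n$, put
\[
Z_l(\alpha,\gamma)=\bigl(X_l^{\delta_\gamma}+U_\alpha\bigr)\big/\bigl(X_{l-1}^{\delta_\gamma}+U_\alpha\bigr).
\]
For $e\in\{0,1\}$ we define elements of $S$ by
\[
x_e(\alpha,\gamma)=\bigvee_{\bar l=e}\sigma\bigl(Z_l(\alpha,\gamma)\bigr),\qquad z(\alpha,\beta)=\sigma\bigl(X/(U_\alpha+U_\beta)\bigr).
\]
The object $Z_l(\alpha,\gamma)$ is a quotient of $X_l^{\delta_\gamma}/X_{l-1}^{\delta_\gamma}$ and a subquotient of $X/U_\alpha$. Using (Step 1), we obtain
\begin{equation}\label{eq:x}
x_e(\alpha,\gamma)\le a_e^{\delta_\gamma}\qquad\text{and}\qquad x_e(\alpha,\gamma)\le a_i^{Y_\alpha}.
\end{equation}
Now filter $X/(U_\alpha+U_\beta)$ by the images of the subobjects $X_l^{\delta_\gamma}$. The $l$-th factor is a quotient of $Z_l(\alpha,\gamma)$, and it is also a quotient of $Z_l(\beta,\gamma)$. We use the first description for even $l$ and the second for odd $l$. This yields
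\begin{equation}\label{eq:z}
z(\alpha,\beta)\le x_0(\alpha,\gamma)\vee x_1(\beta,\gamma)
\end{equation}
for all $\alpha,\beta,\gamma\in\Gamma$. \qedb

\step{3}{There are $\aleph_2$ disjoint pairs $\{\alpha,\beta\}$ with $z(\alpha,\beta)=0$.}
For each two-element subset $\{\alpha,\beta\}\subset\Gamma$, choose a finite set $G\{\alpha,\beta\}\subset\Omega$ such that $S(G\{\alpha,\beta\})$ contains the five elements
\[
z(\alpha,\beta),\quad x_0(\alpha,\beta),\quad x_1(\alpha,\beta),\quad x_0(\beta,\alpha),\quad x_1(\beta,\alpha).
\]
Let $\Gamma'\subset\Gamma$ be any subset of cardinality $\aleph_2$. For distinct $\alpha,\beta\in\Gamma'$ put
\[
\Phi\{\alpha,\beta\}=\bigl\{\gamma\in\Gamma'\bigm|Y_\gamma\cap G\{\alpha,\beta\}\ne\emptyset\bigr\}.
\]
This set is finite because the $Y_\gamma$ are pairwise disjoint. Take $\alpha,\beta,\gamma\in\Gamma'$ as in Lemma \ref{lem:kur}. Then $x_0(\alpha,\gamma)$ is independent of $Y_\beta$, the element $x_1(\beta,\gamma)$ is independent of $Y_\alpha$, and $z(\alpha,\beta)$ is independent of $\{\delta_\gamma\}$. By \eqref{eq:x} and \eqref{eq:z}, Lemma \ref{lem:key} applies with $Y=Y_\alpha$, $Y'=Y_\beta$ and $\delta=\delta_\gamma$. Hence $z(\alpha,\beta)=0$.

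Now take a maximal family of pairwise disjoint two-element subsets $\{\alpha,\beta\}\subset\Gamma$ with $z(\alpha,\beta)=0$. If it had fewer than $\aleph_2$ members, then the complement $\Gamma'$ of its union would have cardinality $\aleph_2$ and would contain another such pair. So the family has $\aleph_2$ members. \qedb

\smallskip
Since $U_\alpha+U_\beta=X_{m-1}^{Y_\alpha\cup Y_\beta}$, the sets $Y_\alpha\cup Y_\beta$ given by (Step 3) establish (Claim)$_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\upshape(2)}]
Put $D=\Id S$. We have seen that $D$ is distributive and algebraic, and that its compact elements have the stated properties. Since each of (a), (b) and (c) implies (d), it is enough to rule out (d).

Suppose that $\Serre\cA\cong D$ for an abelian category $\cA$. This isomorphism identifies the compact elements of $\Serre\cA$ with $S$. For $Z\in\cA$, let $\sigma(Z)\in S$ be the element corresponding to $\gen{Z}$. By Lemma \ref{lem:serre}, the function $\sigma$ is additive, and there is an object $X$ with $\sigma(X)=1$. For every $\xi$ we have $1=a_0^\xi\vee a_1^\xi$, so Lemma \ref{lem:serre}(1) provides a filtration of $X$ as in Proposition \ref{prop:vanish}. Therefore $1=\sigma(X)=0$ in $S$, a contradiction.
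\end{proof}

\begin{remark}\label{rem:clp}
The plan of the proof is due to Wehrung \cite{Weh3}: one takes many decompositions $1=a_0^\xi\vee a_1^\xi$, shortens the associated chains by a descending induction, and justifies each step by a vanishing lemma and a free set argument. He worked with a free distributive extension of a semilattice and with $\aleph_{\omega+1}$ indices. R\r{u}\v{z}i\v{c}ka \cite{Ruz} reached $\aleph_2$ by means of free trees, and Plo\v{s}\v{c}ica \cite{Plo} found other semilattices to which the method applies. A counterexample to (e)$\Rightarrow$(d) can also be obtained by applying the theorems of \cite{Weh3,Ruz} to lattices of subobjects, whose relation to abelian categories was studied by Hutchinson \cite{Hut}. The argument above differs in two respects. The semilattice $S$ is built from explicit finite Boolean pieces. Moreover, Lemma \ref{lem:key} holds for finite blocks of indices, so that Kuratowski's theorem for pairs suffices and no free trees are needed.
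\end{remark}

\begin{remark}\label{rem:axiom}
Let $\mathcal K$ be the class of semilattices $T$ such that $\Id T$ satisfies a fixed one of the conditions (a)--(d). By Theorem \ref{thm:main}(1), it contains all countable distributive semilattices. By the L\"owenheim--Skolem theorem, a first-order sentence which holds throughout $\mathcal K$ therefore holds in every distributive semilattice, and in particular in $S$. Since $S\notin\mathcal K$, the class $\mathcal K$ is not first-order axiomatizable.
\end{remark}

\section{Ziegler spectra and ideal lattices revisited}\label{sec4}Let $R$ be a unital ring. The points of its \emph{Ziegler spectrum} $\Zg R$ are the isomorphism classes of indecomposable pure-injective right $R$-modules. This space is quasi-compact and has a basis of quasi-compact open subsets \cite{Zie}. Let $\cA_R$ be the abelian category of finitely presented covariant additive functors from finitely presented right $R$-modules to abelian groups. By Herzog \cite[Theorem 3.8]{Her} and Krause \cite[Theorem 4.2]{Kra}, we have
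\begin{equation}\label{eq:ziegler}
\cO(\Zg R)\cong\Serre\cA_R .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) The lattice $\cO(X)$ is distributive and algebraic. Its compact elements are the finite unions of members of the given basis, so there are at most $\aleph_1$ of them, and $X$ is among them. By Theorem \ref{thm:weh}, we have $\cO(X)\cong\Id R$ for a unital regular ring $R$. The category of finitely presented $R$-modules is equivalent to $\cP_R$. Since every morphism in $\cP_R$ is the direct sum of an identity and a zero morphism, every finitely presented functor on $\cP_R$ is representable. Hence $\cA_R\simeq\cP_R^{\mathrm{op}}$, and \eqref{eq:ziegler} and Lemma \ref{lem:ideal} give $\cO(\Zg R)\cong\Id R$.

(2) Let $D$ be the lattice of Theorem \ref{thm:main}(2). By Stone's representation theorem for distributive semilattices (see \cite{Gra}), we have $D\cong\cO(X)$ for a space $X$. The compact elements of $D$ correspond to the quasi-compact open subsets of $X$. So these form a basis of cardinality $\aleph_2$, and $X$ is one of them. By \eqref{eq:ziegler} and the failure of (d), the lattice $D$ is not of the form $\cO(\Zg R)$.
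\end{proof}

Finally we show that regular rings do not account for all lattices of exact structures. The argument follows the use of the free set theorem and of the five-element lattice $M_3$ in \cite{PTW,RTW}. Here $M_3$ appears as three lines in a plane.

\begin{proposition}\label{prop:star}
Let $Q$ be the quiver with one source $o$, with $\aleph_2$ sinks, and with one arrow from $o$ to each sink. Let $\cC$ be the category of representations of $Q$ of finite total dimension over a field $k$. Then $\Ex\cC$ is not isomorphic to the submodule lattice of any module. In particular, it is not isomorphic to the ideal lattice of any ring.
\end{proposition}
\begin{proof}
Put $\cD=\ddef\cC$. By \eqref{eq:abelian}, we may work with $\Serre\cD$ in place of $\Ex\cC$. Fix a sink $w$, and let $\Omega$ be the set of the other sinks.

\step{1}{Evaluation of compact elements.}
For $T\in\cC$, the defects $F$ with $F(T)=0$ form a Serre subcategory. We say that an element of $\Serre\cD$ \emph{vanishes at} $T$ if it is contained in this subcategory. For $\gamma\in\Omega$, let $T^\gamma$ be the quotient of $T$ obtained by replacing the space at $\gamma$ with $0$.

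Let $c$ be a compact element of $\Serre\cD$. Then $c=\gen{F'}$, where $F'$ is the defect of an exact sequence $0\to A\to B\to C\to0$. Let $G(c)\subset\Omega$ be the finite set of $\gamma\in\Omega$ at which $B$ is nonzero. For $\gamma\notin G(c)$, we have $\cC(T^\gamma,B)=\cC(T,B)$ and $\cC(T^\gamma,C)=\cC(T,C)$. Hence
\begin{equation}\label{eq:delete}
\text{$c$ vanishes at $T$}\iff\text{$c$ vanishes at $T^\gamma$}\qquad\text{for }\gamma\in\Omega\setminus G(c).
\end{equation}

Let $L$ be the simple representation at $o$. For a sink $\eta$, let $M_\eta$ be the indecomposable representation with $k$ at $o$ and at $\eta$, and with $0$ elsewhere. We have $\cC(T,L)=T_o^*$ and $\cC(T,M_\eta)=T_\eta^*$, where $(-)^*$ is the $k$-dual. Let $F$ be the defect of the exact sequence given by the surjection $M_w\to L$. For $\xi\in\Omega$, let $F_\xi\subset F$ be the image of
\[
\cC(-,M_\xi)\longrightarrow\cC(-,L)\longrightarrow F.
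\]
It is a finitely generated subfunctor of a coherent functor, so $F_\xi$ and $F/F_\xi$ lie in $\cD$ by Theorem \ref{thm:eno}(1). Put
\[
b_0^\xi=\gen{F/F_\xi},\qquad b_1^\xi=\gen{F_\xi},\qquad\text{so that}\qquad\gen{F}=b_0^\xi\vee b_1^\xi .
\]
If $T_w=0$, then $F(T)=T_o^*$, and $F_\xi(T)$ is the image of $T_\xi^*\to T_o^*$. Hence, for distinct $\alpha,\beta\in\Omega$,
\begin{equation}\label{eq:values}
\text{$b_0^\alpha$ and $b_1^\beta$ vanish at $M_\alpha$, whereas $\gen{F}$ does not.}
\end{equation}

\step{2}{Consequences of being a submodule lattice.}
Suppose that $\Serre\cD$ is isomorphic to the submodule lattice of a module $N$, and identify the two lattices. The compact elements are then the finitely generated submodules. For a tuple $u\in N^r$, let $|u|$ be the submodule generated by its entries. We have $|u\pm v|\le|u|\vee|v|$.

Choose $r$ and $g\in N^r$ with $|g|=\gen{F}$. For each $\xi\in\Omega$ we can write $g=u_\xi+v_\xi$ with $|u_\xi|\le b_0^\xi$ and $|v_\xi|\le b_1^\xi$. For $\alpha,\beta\in\Omega$, not necessarily distinct, put
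\[
t_{\alpha\beta}=u_\alpha+u_\beta-g,\qquad d_{\alpha\beta}=|t_{\alpha\beta}|=d_{\beta\alpha}.
\]
We have $t_{\alpha\beta}=u_\alpha-v_\beta$, and also $t_{\alpha\alpha}=t_{\alpha\beta}+t_{\alpha\gamma}-t_{\beta\gamma}$ and $g=2u_\alpha-t_{\alpha\alpha}$. These identities give
\begin{equation}\label{eq:d}
d_{\alpha\beta}\le b_0^\alpha\vee b_1^\beta,\qquad d_{\alpha\alpha}\le d_{\alpha\beta}\vee d_{\alpha\gamma}\vee d_{\beta\gamma},\qquad \gen{F}\le b_0^\alpha\vee d_{\alpha\alpha}.
\end{equation}

\step{3}{Three lines in a plane.}
Apply Lemma \ref{lem:kur} to the map
\[
\Phi\{\alpha,\beta\}=G(d_{\alpha\beta})\cup G(d_{\alpha\alpha})\cup G(d_{\beta\beta}),
\]
and let $\alpha,\beta,\gamma\in\Omega$ be the resulting elements. Let $T$ be the representation with $k^2$ at $o$, with $k$ at $\alpha$, $\beta$ and $\gamma$, and with $0$ elsewhere, whose three nonzero maps send $(x,y)$ to $x$, $y$ and $x+y$. Any two of these linear forms are a basis of the dual of $k^2$. Hence $T^\gamma\cong M_\alpha\oplus M_\beta$, and similarly for $T^\alpha$ and $T^\beta$.

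By \eqref{eq:values} and the first inequality in \eqref{eq:d}, the element $d_{\alpha\beta}=d_{\beta\alpha}$ vanishes at $M_\alpha$ and at $M_\beta$. So it vanishes at $T^\gamma$, and hence at $T$ by \eqref{eq:delete}. By symmetry, $d_{\alpha\gamma}$ and $d_{\beta\gamma}$ vanish at $T$. The second inequality in \eqref{eq:d} shows that $d_{\alpha\alpha}$ vanishes at $T$. By \eqref{eq:delete} it then vanishes at $T^\gamma$, and so at $M_\alpha$. Since $b_0^\alpha$ vanishes at $M_\alpha$ too, the third inequality shows that $\gen{F}$ vanishes at $M_\alpha$. This contradicts \eqref{eq:values}.

\smallskip
For the last assertion, the ideals of a ring are the submodules of the ring viewed as a bimodule over its unitization.
\end{proof}

\begin{remark}
If $k$ is countable, then the lattice in Proposition \ref{prop:star} has at most $\aleph_2$ compact elements, since $\cC$ has $\aleph_2$ morphisms up to isomorphism. Thus Proposition \ref{prop:regular} and Theorem \ref{thm:main} give inclusions of classes of lattices
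\[
\{\text{ideal lattices of regular rings}\}\subsetneq\{\text{lattices of exact structures}\}\subsetneq\{\text{distributive algebraic lattices}\},
\]
and both inclusions are strict already for lattices with $\aleph_2$ compact elements. For lattices with at most $\aleph_1$ compact elements, the three classes coincide.
\end{remark}

\begin{thebibliography}{BBGH}

\bibitem[BBGH]{BBGH}
R.-L. Baillargeon, T. Br\"ustle, M. Gorsky, S. Hassoun,
\emph{On the lattices of exact and weakly exact structures},
J. Algebra 612 (2022), 77--109.

\bibitem[BHLR]{BHLR}
T. Br\"ustle, S. Hassoun, D. Langford, S. Roy,
\emph{Reduction of exact structures},
J. Pure Appl. Algebra 224 (2020), 106212.

\bibitem[Eno1]{Eno1}
H. Enomoto,
\emph{Classifications of exact structures and Cohen--Macaulay-finite algebras},
Adv. Math. 335 (2018), 838--877.

\bibitem[Eno2]{Eno2}
H. Enomoto,
\emph{Classifying substructures of extriangulated categories via Serre subcategories},
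Appl. Categ. Structures 29 (2021), 1005--1018. Numbering as in the arXiv version of May 2020.

\bibitem[FG]{FG}
X. Fang, M. Gorsky,
\emph{Exact structures and degeneration of Hall algebras},
Adv. Math. 398 (2022), 108210.

\bibitem[Goo]{Goo}
K. R. Goodearl,
\emph{Von Neumann regular rings}, 2nd ed., Krieger, Malabar, 1991.

\bibitem[GW]{GW}
K. R. Goodearl, F. Wehrung,
\emph{Representations of distributive semilattices in ideal lattices of various algebraic structures},
Algebra Universalis 45 (2001), 71--102.

\bibitem[Gr\"a]{Gra}
G. Gr\"atzer,
\emph{Lattice theory: foundation}, Birkh\"auser, Basel, 2011.

\bibitem[Her]{Her}
I. Herzog,
\emph{The Ziegler spectrum of a locally coherent Grothendieck category},
Proc. London Math. Soc. 74 (1997), 503--558.

\bibitem[Hoc]{Hoc}
M. Hochster,
\emph{Prime ideal structure in commutative rings},
Trans. Amer. Math. Soc. 142 (1969), 43--60.

\bibitem[Hut]{Hut}
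G. Hutchinson,
\emph{Modular lattices and abelian categories},
J. Algebra 19 (1971), 156--184.

\bibitem[Kra]{Kra}
H. Krause,
\emph{The spectrum of a locally coherent category},
J. Pure Appl. Algebra 114 (1997), 259--271.

\bibitem[Kur]{Kur}
C. Kuratowski,
\emph{Sur une caract\'erisation des alephs},
Fund. Math. 38 (1951), 14--17.

\bibitem[NP]{NP}
H. Nakaoka, Y. Palu,
\emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem[Plo]{Plo}
M. Plo\v{s}\v{c}ica,
\emph{Non-representable distributive semilattices},
J. Pure Appl. Algebra 212 (2008), 2503--2512.

\bibitem[PTW]{PTW}
M. Plo\v{s}\v{c}ica, J. T\r{u}ma, F. Wehrung,
\emph{Congruence lattices of free lattices in non-distributive varieties},
Colloq. Math. 76 (1998), 269--278.

\bibitem[R\r{u}\v{z}]{Ruz}
P. R\r{u}\v{z}i\v{c}ka,
\emph{Free trees and the optimal bound in Wehrung's theorem},
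Fund. Math. 198 (2008), 217--228.

\bibitem[RTW]{RTW}
P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma, F. Wehrung,
\emph{Distributive congruence lattices of congruence-permutable algebras},
J. Algebra 311 (2007), 96--116.

\bibitem[Weh1]{Weh1}
F. Wehrung,
\emph{A uniform refinement property for congruence lattices},
Proc. Amer. Math. Soc. 127 (1999), 363--370.

\bibitem[Weh2]{Weh2}
F. Wehrung,
\emph{Representation of algebraic distributive lattices with $\aleph_1$ compact elements as ideal lattices of regular rings},
Publ. Mat. 44 (2000), 419--435.

\bibitem[Weh3]{Weh3}
F. Wehrung,
\emph{A solution to Dilworth's congruence lattice problem},
Adv. Math. 216 (2007), 610--625.

\bibitem[Zie]{Zie}
M. Ziegler,
\emph{Model theory of modules},
Ann. Pure Appl. Logic 26 (1984), 149--213.

\end{thebibliography}
\end{document}
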